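\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conj}[prop]{Conjecture}

\begin{document}
\title[Flopping loci in holomorphic limits]{Flopping Loci in Holomorphic Limits of Hermitian Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX_0$ be a smooth holomorphic limit of an irreducible compact Hermitian symmetric space $S$. It is expected that $\cX_0\simeq S$, and this is known if $\cX_0$ is K\"ahler. Flops are a standard source of non-K\"ahler limits. We prove that $\cX_0$ contains no flopping locus whose conormal bundle is ample on the general fiber, unless $S=\Gr(2,7)$. If the locus is a smooth fibration with fiberwise ample conormal bundle, there is no exception. The proof bounds the Schubert coefficients of a fiber by Hodge theory. The nondeformability of $S$ itself is not proved.
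\end{abstract}
\maketitle

\section{Introduction}

Let $\pi:\cX\to\Delta$ be a proper holomorphic submersion onto the unit disc, with connected $n$-dimensional fibers $\cX_t$. We call $\pi$ a \emph{smooth family}. Li \cite{Li24} proved that $\cX_0$ is Moishezon when all the other fibers are projective, and Hironaka's example \cite{Hi} shows that it need not be projective. For which manifolds can ``Moishezon'' be improved to ``projective''? The classical test case goes back to Kodaira and Spencer.

\begin{conj}\label{KS}
If $\cX_t$ is biholomorphic to an irreducible compact Hermitian symmetric space $S$ for every $t\ne0$, then so is $\cX_0$.
\end{conj}

Siu \cite{Siu} proved this for projective spaces and Hwang \cite{Hw} for quadrics. Hwang and Mok \cite{HM} proved it for every $S$ when $\cX_0$ is K\"ahler. A counterexample would thus be a non-projective Moishezon manifold. For canonically polarized and Calabi--Yau manifolds, Li \cite{Li26a,Li26b} has recently obtained non-K\"ahler limits by flopping projective planes in a central fiber. We study whether subvarieties of this kind can occur in a limit of $S$.

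\begin{defi}\label{flop}
A \emph{flopping locus} in a compact complex manifold $X$ is an irreducible analytic subset $E\subsetneq X$ with a holomorphic surjection $\psi:E\to B$ onto an irreducible complex space of smaller dimension, such that
\begin{enumerate}
\item $c_1(X)|_E\in\psi^*H^2(B,\QQ)$;
\item the general fiber of $\psi$ lies in the smooth part of $E$, and $N^*_{E/X}$ is ample on it.
\end{enumerate}
It is \emph{regular} if $\psi$ is a submersion of manifolds with connected fibers and $N^*_{E/X}$ is ample on every fiber.
\end{defi}

Condition (1) holds for the exceptional components of a crepant contraction. Condition (2) is Grauert's criterion for contractibility, imposed on the general fiber only. The centers of Atiyah and Mukai flops are regular flopping loci.

\begin{theo}[cf.\ Theorems~\ref{general} and~\ref{last}]\label{main}
Let $\pi:\cX\to\Delta$ be a smooth family with $\cX_t\simeq S$ for $t\ne0$, where $S$ is an irreducible compact Hermitian symmetric space. Then $\cX_0$ contains no regular flopping locus. If $S\not\simeq\Gr(2,7)$, it contains no flopping locus at all.
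\end{theo}

Together with the theorem of Hwang and Mok, this gives the following case of Conjecture~\ref{KS}.

\begin{coro}\label{cor}
In the setting of Theorem~\ref{main}, let $S\not\simeq\Gr(2,7)$. Suppose that there is a crepant resolution $\varphi:\cX_0\to Y$ of a normal projective Gorenstein variety, and that every component $E$ of the exceptional locus satisfies condition \textup{(2)} for the map $E\to\varphi(E)$. Then $\cX_0\simeq S$.
\end{coro}

These results fall short of Conjecture~\ref{KS}. They do not exclude curves of positive canonical degree, nor crepant contractions that violate (2). They also make no progress on the Boucksom--Demailly--P\u{a}un conjecture discussed in \cite{Li24}.

The proof has three steps. First, the general fiber $F$ of a flopping locus cannot deform out of $\cX_0$, which forces $F\simeq\PP^k$ and $N_{E/\cX_0}|_F\simeq\Omega^1_F$. This step only combines known theorems; compare the classification in \cite{Pe}. Second, the class of $E$ is primitive, and hard Lefschetz carries it to a multiple of the class of $F$. Similar uses of hard Lefschetz appear in the work of Wi\'sniewski \cite{Wi} and of de Cataldo--Migliorini \cite{dCM}. The third step is the new one. By Kostant's orthogonality of Schubert classes, no cancellation can occur in the intersection number $E\cdot F$. This bounds all the Schubert coefficients of $F$, and the Chern classes of $F$ violate the bound in almost every case.

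\section{Preliminaries on deformations and Schubert classes}

\subsection{Deformations and vector bundles}
We use the following results.
\begin{enumerate}
\item[(A)] In a smooth family, a compact submanifold $F\subset\cX_0$ with $H^1(F,N_{F/\cX_0})=0$ deforms to the nearby fibers \cite{Ko}. Applying this to graphs, so does a map $g:\PP^1\to\cX_0$ with $H^1(\PP^1,g^*T_{\cX_0})=0$.
\item[(B)] If $V$ is an ample bundle of rank $k$ on a projective manifold $F$, then $H^q(F,K_F\otimes V)=0$ for $q\ge k$ \cite{LP}.
\item[(C)] On a Fano manifold $F$ of dimension $f$, the least anticanonical degree of a free rational curve is at most $f+1$. Equality implies $F\simeq\PP^f$ \cite{CMSB}.
\item[(D)] A bundle of rank $k$ on $\PP^k$ with the same splitting type on all lines is a sum of line bundles, or a twist of $T_{\PP^k}$ or of $\Omega^1_{\PP^k}$ \cite{EHS}.
\end{enumerate}

\subsection{Schubert classes}
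Let $S=\Gr(a,a+b)$, so that $n=ab$. Let $U$ and $Q$ be the tautological bundles of ranks $a$ and $b$, and put $h=c_1(U^*)$. The Schur function $s_\lambda$ of the Chern roots of $U^*$ equals the Schubert class $\sigma_\lambda$ if $\lambda$ fits in the $a\times b$ rectangle, and vanishes otherwise. The classes $\sigma_\lambda$ form a basis of $H^\bullet(S,\ZZ)$.

Give $S$ the invariant K\"ahler metric in the class $h$. By Kostant \cite{Kos}, the harmonic representative of $\sigma_\lambda$ takes values in $V_\lambda\otimes\overline{V_\lambda}$, where the $V_\lambda$ with $|\lambda|=k$ are the pairwise non-isomorphic irreducible summands of $\Lambda^kT^*_S$ under the isotropy group. In particular, distinct Schubert classes are orthogonal for the Hodge inner product.

\begin{lemm}\label{sign}
Let $2k\le n$, and let $e=\sum e_\lambda\sigma_\lambda\in H^{2k}(S,\QQ)$ satisfy $e\,h^{n-2k+1}=0$. Then, for $|\lambda|=k$,
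\[
\int_S\sigma_\lambda\,e\,h^{n-2k}=(-1)^k(n-2k)!\,\|\sigma_\lambda\|^2e_\lambda .
\]
\end{lemm}
\begin{proof}
The class $e$ is primitive of type $(k,k)$, so Weil's formula gives $e\,h^{n-2k}=(-1)^k(n-2k)!\,{*e}$. By orthogonality, $\int_S\sigma_\lambda\wedge{*e}=\|\sigma_\lambda\|^2e_\lambda$.
\end{proof}

\begin{lemm}\label{ratio}
For $a,b\ge2$,
\[
\int_S\sigma_2h^{n-2}:\int_S\sigma_{1,1}h^{n-2}=(a+1)(b-1):(a-1)(b+1).
\]
\end{lemm}
\begin{proof}
By Pieri's rule, the two integrals count the standard tableaux of rectangular shape whose entry $2$ lies in the first row and in the first column, respectively. Their difference divided by their sum is the normalized character of a transposition in the corresponding representation of the symmetric group. By Frobenius' formula, this is the sum of the contents divided by $\binom n2$, namely $(b-a)/(ab-1)$. The assertion follows.
\end{proof}

\section{Flopping loci in a central fiber}

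In this section $\pi$ is a smooth family such that $K_{\cX_t}$ or $-K_{\cX_t}$ is ample for every $t\ne0$. Put $X=\cX_0$. Ehresmann's theorem identifies the cohomology rings and Chern classes of all the fibers.

Let $\psi:E\to B$ be a flopping locus of codimension $k$ in $X$. Over a dense Zariski open subset $B^\circ\subset B$, the map $\psi$ is a proper submersion of connected manifolds. Let $F$ be a connected component of a general fiber, and put $N=N_{E/X}|_F$. Then
\begin{equation}\label{filt}
T_X|_F\ \text{has a filtration with quotients}\ T_F,\quad\cO_F^{\oplus\dim B},\quad N.
\end{equation}

\begin{prop}\label{mukai}
We have $F\simeq\PP^k$ and $N\simeq\Omega^1_{\PP^k}$. If $E$ is regular, this holds for every fiber.
\end{prop}
\begin{proof}
Put $f=\dim F\ge1$. Since $c_1(X)|_F$ vanishes rationally, $-K_F$ is numerically equivalent to the ample bundle $\det N^*$. Hence $F$ is Fano. Neither $F$ nor a nonconstant map $\PP^1\to F$ deforms to the nearby fibers, since these contain no curve of canonical degree zero.

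As $H^1(F,\cO_F)=0$, (A) and \eqref{filt} give
\begin{equation}\label{H1}
H^1(F,N)\ne0.
\end{equation}
This space is dual to $H^{f-1}(F,K_F\otimes N^*)$, so $f\le k$ by (B).

Let $g:\PP^1\to F$ be free. Its anticanonical degree is $\deg g^*N^*\ge k$. If equality held, then $g^*N\simeq\cO(-1)^{\oplus k}$, and \eqref{filt} would give $H^1(\PP^1,g^*T_X)=0$, contradicting (A). Thus every free curve has degree at least $k+1\ge f+1$. By (C), $f=k$ and $F\simeq\PP^k$.

On each line, $N^*$ is ample of rank $k$ and degree $k+1$, so its splitting type is $(2,1,\dots,1)$. This settles the case $k=1$. For $k\ge2$, \eqref{H1} excludes a sum of line bundles. A twist of $\Omega^1_{\PP^k}$ has this type only if $k=2$, when it is isomorphic to $T_{\PP^2}$. Therefore $N^*\simeq T_{\PP^k}$ by (D). In the regular case the argument applies to any fiber.
\end{proof}

In particular, $\dim B=n-2k$. Let $x$ be the hyperplane class of $F$ and set
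\[
A=\exp(x)+\exp(-x)-2=x^2+\frac{x^4}{12}+\cdots\in\QQ[x]/(x^{k+1}).
\]
Let $e\in H^{2k}(X,\ZZ)$ be the class of $E$. The Euler sequence and the self-intersection formula give
\begin{align}
\ch(T_X)|_F&=n+(k+1)A,\label{chT}\\
\int_Fe&=\int_Fc_k(N)=(-1)^k(k+1).\label{self}
\end{align}

\begin{prop}\label{lef}
Let $h$ be a nonzero rational multiple of $c_1(X)$. Then $e\,h^{n-2k+1}=0$, and there is a rational number $\delta\ne0$ such that
\begin{equation}\label{delta}
\int_X\gamma\,e\,h^{n-2k}=\delta\int_F\gamma\qquad\text{for all }\gamma\in H^{2k}(X,\QQ).
\end{equation}
\end{prop}
\begin{proof}
Write $h|_E=\psi^*\eta$. The first assertion holds because $\eta^{n-2k+1}=0$ on $B$.

The homology class $\psi_*(\gamma\cap[E])$ is a multiple of $[B]$. Restricting over $B^\circ$ shows that the coefficient is the integral of $\gamma$ over a general fiber. Since $\psi^{-1}(B^\circ)$ is connected, the $r$ components of this fiber are homologous. The projection formula now gives \eqref{delta} with $\delta=r\int_B\eta^{n-2k}$.

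Finally, $e$ is nonzero in rational cohomology by \eqref{self}. Hard Lefschetz on $\cX_t$ gives $e\,h^{n-2k}\ne0$, so $\delta\ne0$.
\end{proof}

\begin{coro}\label{easy}
Assume that $b_2(X)=1$. Then every flopping locus has codimension $k\ge2$. If moreover $\ch_2(T_X)\in\QQ\,c_1(X)^2$, then $X$ has no flopping locus.
\end{coro}
\begin{proof}
The class $c_1(X)$ spans $H^2(X,\QQ)$ and vanishes on $F$, so \eqref{self} excludes $k=1$. For $k\ge2$, \eqref{chT} gives $\ch_2(T_X)|_F=(k+1)x^2\ne0$, whereas $c_1(X)^2|_F=0$.
\end{proof}

\section{Proof of the main theorem}

\begin{theo}\label{general}
Let $\cX_t\simeq S$ for $t\ne0$, where $S$ is an irreducible compact Hermitian symmetric space. If $\cX_0$ contains a flopping locus $E$, then $S\simeq\Gr(2,7)$, the codimension of $E$ is two, and
\[
e=\sigma_2-2\sigma_{1,1},\qquad\int_F\sigma_{1,1}=-1 .
\]
\end{theo}
\begin{proof}
For projective spaces and quadrics, $\ch_2$ is a multiple of $c_1^2$. The same holds for Lagrangian Grassmannians, spinor varieties and the two exceptional spaces, because they have $b_4=1$. By Corollary~\ref{easy}, we may therefore assume that $S=\Gr(a,a+b)$ with $2\le a\le b$, and that $k\ge2$. Put $d=b-a$. Only the cohomology classes of $U$ and $Q$ are transported to $\cX_0$ below; the bundles need not extend.

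\smallskip
\noindent\textbf{Step 1: the Chern character of $U$ on $F$.}
Write $\ch(U)=a+v+w$, where $v=\ch_2+\ch_4+\cdots$ and $w=\ch_1+\ch_3+\cdots$. Since $T_S=U^*\otimes Q$,
\begin{equation}\label{prod}
\ch(T_S)=(a+v-w)(b-v-w)=n+dv-v^2+w^2-(a+b)w.
\end{equation}
The right-hand side of \eqref{chT} is even in $x$, so $w|_F=0$. Writing $v$ also for its restriction to $F$, we obtain
\begin{equation}\label{quad}
dv-v^2=(k+1)A.
\end{equation}
The classes $\ch_j(U)$ generate $H^\bullet(S,\QQ)$. Hence every class restricts to an even polynomial in $x$, and \eqref{self} forces $k=2l$ to be even.

Write $c_2(U)|_F=-mx^2$ with $m\in\ZZ$, so that $v=mx^2+\cdots$. Equation \eqref{quad} gives
\begin{equation}\label{md}
md=k+1,\qquad v=mA+\frac{v^2}{d}.
\end{equation}
Thus $m$ and $d$ are positive odd integers. By induction on the degree, the coefficients of $v$ are nonnegative, and hence so are those of $v-mA$. Let $P_jx^j$ be the restriction to $F$ of the $j$-th power sum of the Chern roots of $U^*$. For $1\le j\le k$ we conclude that
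\begin{equation}\label{Pj}
P_j=0\quad(j\text{ odd}),\qquad P_j\ge2m\quad(j\text{ even}).
\end{equation}

\smallskip
\noindent\textbf{Step 2: an upper bound for the Schubert coefficients of $F$.}
For $|\lambda|=k$ put $\rho_\lambda=\int_Fs_\lambda(U^*)$, and write $e=\sum e_\lambda\sigma_\lambda$ with $e_\lambda\in\ZZ$. For $\lambda$ in the rectangle, Proposition~\ref{lef} and Lemma~\ref{sign} give
\[
\delta\rho_\lambda=(n-2k)!\,\|\sigma_\lambda\|^2e_\lambda .
\]
Hence the nonzero products $e_\lambda\rho_\lambda$ all have the same sign, and $|e_\lambda|\ge1$ whenever $\rho_\lambda\ne0$. Outside the rectangle $\rho_\lambda=0$. It follows from \eqref{self} that
\begin{equation}\label{upper}
\sum_\lambda|\rho_\lambda|\le\sum_\lambda|e_\lambda\rho_\lambda|=\Bigl|\int_Fe\Bigr|=2l+1.
\end{equation}

\smallskip
\noindent\textbf{Step 3: a lower bound.}
By the Cauchy identity, $\sum_{|\lambda|=k}\rho_\lambda^2$ is the coefficient of $z^k$ in
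\[
\exp\Bigl(\sum_{j=1}^k\frac{P_j^2}{j}z^j\Bigr).
\]
By \eqref{Pj}, this is at least the coefficient of $z^k$ in $(1-z^2)^{-2m^2}$. Comparing with \eqref{upper}, we get
\begin{equation}\label{binom}
\binom{2m^2+l-1}{l}\le(2l+1)^2.
\end{equation}
On the other hand, $\binom{17+l}{l}>(2l+1)^2$ for all $l\ge1$. Indeed, this holds for $l=1$. When $l$ increases by one, the left side is multiplied by $1+17/(l+1)$ and the right side by
\[
1+\frac{8(l+1)}{(2l+1)^2}\le1+\frac8{l+1}.
\]
So \eqref{binom} excludes $m\ge3$. Since $m$ is odd, $m=1$ and $d=k+1$.

\smallskip
\noindent\textbf{Step 4: integrality.}
Suppose that $k\ge4$. Then \eqref{md} gives $P_2=2$ and $P_4=2+24/d$. By Newton's identities,
\[
c_4(U)|_F=\frac{P_2^2-2P_4}{8}\,x^4=-\frac6d\,x^4 .
\]
This class is not integral, because $d=k+1\ge5$ is odd. Hence $k=2$ and $d=3$.

Now $\rho_{1,1}=-1$, and $\rho_2=1$ because $h^2=\sigma_2+\sigma_{1,1}$ vanishes on $F$. So \eqref{self} reads $e_2-e_{1,1}=3$. The relation $\int_Se\,h^{n-2}=0$ and Lemma~\ref{ratio} give
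\[
(a+1)(b-1)\,e_2+(a-1)(b+1)\,e_{1,1}=0.
\]
Since $b>a\ge2$, we have $0<e_2<-e_{1,1}$, and therefore $(e_2,e_{1,1})=(1,-2)$. Substituting $b=a+3$ gives $a^2+3a-10=0$. Thus $a=2$ and $b=5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $Y$ is normal, $\varphi$ lowers the dimension of every exceptional component. Since $\varphi$ is crepant, such a component would be a flopping locus, which Theorem~\ref{general} excludes. Hence $\varphi$ is an isomorphism and $\cX_0$ is projective. By \cite{HM}, $\cX_0\simeq S$.
\end{proof}

\section{The case of $\Gr(2,7)$}

For $\Gr(2,7)$, the constraints obtained from one fiber are consistent. A regular locus is excluded by the third Chern character.

\begin{theo}\label{last}
If $\cX_t\simeq\Gr(2,7)$ for $t\ne0$, then $X=\cX_0$ contains no regular flopping locus.
\end{theo}
\begin{proof}
Suppose that $\psi:E\to B$ is one. By Theorem~\ref{general} and Proposition~\ref{mukai}, $\psi$ is a $\PP^2$-bundle over a sixfold, and $N_{E/X}$ restricts to $\Omega^1_{\PP^2}$ on each fiber. This bundle is simple, so Grauert's theorem gives
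\[
N_{E/X}\simeq\Omega^1_{E/B}\otimes\psi^*M
\]
for a line bundle $M$ on $B$. Put $\mu=c_1(M)$. The integral class $h$ vanishes on the simply connected fibers, so $h|_E=\psi^*\eta$ with $\eta\in H^2(B,\ZZ)$. We compute $I=\int_E\ch_3(T_X)\,h^5$ in two ways.

First,
\[
\ch(T_X)|_E=\psi^*\ch(T_B)+\ch(T_{E/B})+\ch(\Omega^1_{E/B})\exp(\psi^*\mu).
\]
The terms $\ch_3(T_{E/B})$ and $\ch_3(\Omega^1_{E/B})$ cancel. As $\dim B=6$, the only other term of degree three that survives multiplication by $\psi^*\eta^5$ is $\ch_2(\Omega^1_{E/B})\,\psi^*\mu$. Since $\int_{\PP^2}\ch_2(\Omega^1_{\PP^2})=3/2$,
\begin{equation}\label{I1}
I=\frac32\int_B\mu\,\eta^5 .
\end{equation}

Second, put $c=c_2(U)=\sigma_{1,1}$. Theorem~\ref{general} gives $e=h^2-3c$, and \eqref{prod} gives $\ch_3(T_X)=\frac76(h^3-3hc)$. The degrees of $\Gr(2,7)$, $\Gr(2,6)$ and $\Gr(2,5)$ are
\[
\int_Xh^{10}=42,\qquad\int_Xc\,h^8=14,\qquad\int_Xc^2h^6=5.
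\]
Consequently,
\begin{equation}\label{I2}
I=\frac76\int_X(h^2-3c)^2h^6=\frac76(42-84+45)=\frac72 .
\end{equation}
Equations \eqref{I1} and \eqref{I2} give $3\int_B\mu\,\eta^5=7$, which is impossible for integral classes. This proves the theorem and completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
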